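\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Floquet topological phase transitions at a ring-shaped gap with uncorrelated or correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak disorder turns a driven honeycomb lattice with a ring-shaped gap into an anomalous Floquet topological insulator. This transition was found numerically and is missed by the Born approximation. We locate it analytically by calculating the Hall conductivity of the disordered ring in closed form, for Gaussian disorder with an arbitrary isotropic correlator. All diagrams that survive in the weak-disorder limit are included, among them those with crossed impurity lines. The phase boundary moves as the power $4/3$ of the disorder strength, with an explicit coefficient, and this shift dominates the quadratic Born shift. Spatial correlation lowers the critical disorder only until the correlation length reaches the inverse radius of the ring. Smoother disorder first raises the Chern number from $1$ to $2$, so that the anomalous phase is reached through three transitions instead of one.
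\end{abstract}

\maketitle

Periodic driving can produce an anomalous Floquet topological insulator (AFTI), which has chiral edge states although its bands carry no Chern number \cite{Rudner2013,Wintersperger2020}. Zheng, Dutta, Aidelsburger, and Hofstetter found from the disorder-averaged Bott index that weak disorder enlarges this phase in a modulated honeycomb lattice, and that spatial correlation strengthens the effect \cite{Zheng2023}. Where the clean gap closes at a point, they explained the shift by the Born mass renormalization of Ref.~\cite{Groth2009}. Such a shift has since been observed with ultracold atoms \cite{Hesse2025}, and for static continuum models the mechanism now has a mathematical basis \cite{Bal2026}. At the upper boundary of the AFTI, however, the gap lies on a ring in momentum space. There the Born calculation of Ref.~\cite{Zheng2023} gives no transition, in conflict with the Bott index.

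To our knowledge, no controlled theory of this transition exists. For a resonantly driven quantum well, Titum, Lindner, and Refael showed that disorder narrows a ring gap, and located the transition numerically \cite{Titum2017}. For static Chern insulators, Moreno-Gonzalez, Dieplinger, and Altland estimated the critical surface from the Hall conductivity, using self-consistent Born Green's functions without ladder or crossed diagrams \cite{Moreno2023}. Both kinds of diagram are known to enter the anomalous Hall effect of metals \cite{Ado2015,Ado2017} and the Kerr effect of chiral superconductors \cite{Lutchyn2009,Konig2017} at leading order. In this Letter, we show that the ring supplies a large parameter exactly at its transition, and we use it to sum all leading contributions. This determines where the transition occurs and how it depends on the correlation length. It also reveals an additional disorder-induced phase.

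We use the model of Ref.~\cite{Zheng2023},
\begin{equation}
H({\bf k},t)=-\sum_{\lambda=0}^{2}\Big[A+B\cos\Big(\omega t-\frac{2\pi\lambda}{3}\Big)\Big]
\big[\sigma_x\cos({\bf k}\cdot{\bm a}_\lambda)+\sigma_y\sin({\bf k}\cdot{\bm a}_\lambda)\big]+\Lambda\sigma_z ,
\end{equation}
where ${\bm a}_\lambda$ are the three bond vectors, of length $a$. The on-site disorder is Gaussian, with zero mean and
\begin{equation}\label{corr}
\langle V_iV_j\rangle=W^2\exp(-|{\bf r}_i-{\bf r}_j|^2/2\sigma^2).
\end{equation}
Let $\mathcal H$ be the Hamiltonian in the truncated extended Floquet space. The winding numbers $\mathcal W_0$ and $\mathcal W_{1/2}$ are the total Chern numbers of its states below $\epsilon=0$ and $\epsilon=\omega/2$ \cite{Rudner2013}. Phases are labeled by $(\mathcal C,\mathcal W_{1/2})$, with $\mathcal C=\mathcal W_0-\mathcal W_{1/2}$.

{\it Ring-shaped gap} --- We take the clean phase diagram from Ref.~\cite{Zheng2023}. The upper boundary of the AFTI $(0,-1)$ lies at $\mu\equiv\sqrt{9A^2+\Lambda^2}-\omega=0$. For small $\mu>0$ the system is a Floquet topological insulator (FTI) with indices $(1,-1)$. Near the $\Gamma$ point, the resonant levels of the Floquet sectors $m=\pm1$ obey (Sec.~I of the supplement)
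\begin{equation}\label{heff}
h({\bf k})=\xi(k)\tau_z+\Delta(k)(\tau_x\cos\phi+\tau_y\sin\phi),\qquad
\xi=\beta k^2-\mu,\qquad \Delta(k)\propto k^p ,
\end{equation}
where $\phi$ is the direction of ${\bf k}$ and
\begin{equation}\label{par}
\beta=\frac{3(3A^2-B^2)a^2}{4\omega},\qquad \Delta(k)=\frac{27AB^2}{32\omega^2}(ka)^3 .
\end{equation}
We assume $\beta>0$, which holds for $A=B$. The lattice has $p=3$, but we keep $p$ general. The ring has radius $k_c=\sqrt{\mu/\beta}$, velocity $v=2\beta k_c$, and half-gap $\Delta\equiv\Delta(k_c)$. The density of states per level is $\nu=1/4\pi\beta$. Our small parameter is $\Delta/\mu\propto k_ca$, which vanishes at the clean boundary.

{\it Phase transitions induced by disorder} --- Let $S(q)$ be the Fourier transform of the disorder correlator in Eq.~\eqref{heff}. We define a scattering rate $\gamma$ and normalized angular harmonics $r_m$ by
\begin{equation}
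\gamma\,r(\alpha)=\pi\nu S\big(2k_c|\sin\tfrac{\alpha}{2}|\big),\qquad
r_m=\oint\frac{d\alpha}{2\pi}\,r(\alpha)\cos m\alpha,\qquad r_0=1 .
\end{equation}
The mean free path is $\ell=v/2\gamma$. The disorder fills the gap when $\gamma(1+r_1)>\Delta$, and in this regime we put
\begin{equation}\label{sc}
c=\frac{\Delta}{\gamma(1+r_1)},\qquad s=\sqrt{1-c^2},\qquad
\kappa=\frac{s}{1-s^2r_1+c^2(1+r_2)/2}.
\end{equation}
For weaker disorder we put $s=\kappa=0$.

Consider the conductivities of $\mathcal H$ at $\epsilon=0$, in units of $e^2/h$, before localization sets in. In the limit $\Delta/\mu\to0$ at fixed $c$ and $r_m$, they are $g_{xx}=k_c\ell\,s\kappa$ and $g_{xy}=-1+g_H$. Our central result is
\begin{equation}\label{main}
g_H=1-s+\frac{3+r_2}{2}\,c^2\kappa+sc^2\kappa^2K ,
\end{equation}
where
\begin{equation}\label{K}
K=r_2^2-r_1^2+\frac p2(1+r_1)(1-r_2)+\Xi,\qquad
\Xi=1+2r_1-r_1^2+4\sum_{m\ge1}(-1)^mr_mr_{m+1}.
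\end{equation}
It is derived in Secs.~II--IV for disorder that acts equally on both levels, as it does for $\Lambda=0$ or $\sigma\gg a$. The remaining case is solved in Sec.~V.

To obtain the phases we use two-parameter scaling in the unitary class \cite{Khmelnitskii1983,Pruisken1984}, as in Ref.~\cite{Moreno2023}. It states that a system with $g_{xx}\gg1$ flows to an insulator whose index is the integer nearest to $g_{xy}$, and that it is critical when $g_{xy}$ is a half-integer. The condition $g_{xx}\gg1$ holds here because $k_c\ell=\mu/\gamma$ diverges at fixed $c$. The gap at $\omega/2$ stays open, so $\mathcal W_{1/2}=-1$. Hence $\mathcal C$ is the integer nearest to $g_H$.

We first keep $\sigma$ fixed. Then $k_c\sigma\to0$ and $r_m\to0$ for $m\geq1$. For $p=3$, Eq.~\eqref{main} becomes
\begin{equation}\label{white}
g_H=1-\frac{4s^3(2s^2-1)}{(3-s^2)^2},\qquad s^2=1-\frac{\Delta^2}{\gamma^2}.
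\end{equation}
This function stays between $1$ and $1.05$ for $s^2\le1/2$ and then decreases strictly to zero. There is therefore exactly one transition, from FTI to AFTI, at
\begin{equation}\label{gc}
8s^3(2s^2-1)=(3-s^2)^2,\qquad s^2=0.8594,\qquad \gamma_c=2.667\,\Delta .
\end{equation}
For $\Lambda=0$ and $A=B=(1/3+\delta)\omega$, Eq.~\eqref{par} gives $\beta=\omega a^2/6$, $(k_ca)^2=18\delta$, and $\Delta=(27\sqrt2/16)\,\omega\delta^{3/2}$. The rate is $\gamma=(9\sqrt3/8)N_\sigma W^2/\omega$, where $N_\sigma=\sum_j\exp(-|{\bf r}_i-{\bf r}_j|^2/2\sigma^2)$ is summed over all sites. As $\delta\to0$, the phase boundary is thus
\begin{equation}\label{Wc}
W_c=\frac{1.807\,\omega}{\sqrt{N_\sigma}}\,\delta^{3/4},
\qquad\text{or}\qquad
\delta_c=0.454\,N_\sigma^{2/3}\Big(\frac W\omega\Big)^{4/3}.
\end{equation}
The AFTI always expands across this boundary. Since $N_\sigma$ increases from $N_0=1$, correlation enhances the expansion: $\sigma=a$ lowers $W_c$ by a factor $2.2$. Both trends agree with the numerical findings of Ref.~\cite{Zheng2023}.

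Next we keep $x=k_c^2\sigma^2$ fixed. Equation~\eqref{corr} then gives, with modified Bessel functions $I_m$,
\begin{equation}\label{bessel}
r_m=\frac{I_m(x)}{I_0(x)},\qquad
W^2=\frac{2\mu\Delta}{\pi c\,xe^{-x}[I_0(x)+I_1(x)]}.
\end{equation}
Equations~\eqref{main} and \eqref{bessel} determine the phase diagram for every $x$, and Table~\ref{tab} lists some values. For $x\gg1$ the correlation length drops out (Sec.~V):
\begin{equation}\label{smooth}
g_H=\frac{u(u+2p)}{(1+u)^2},\qquad u=\frac{8\mu^2\Delta^2}{\pi W^4}.
\end{equation}
For $p=3$ this function reaches $9/5$. It equals $3/2$ at $u=3\pm\sqrt6$ and $1/2$ at $u=\sqrt{26}-5$. Increasing disorder therefore drives the sequence
\begin{equation}\label{seq}
\text{FTI }(1,-1)\xrightarrow{\;0.68\;}\text{SFTI }(2,-1)\xrightarrow{\;2.15\;}\text{FTI }(1,-1)\xrightarrow{\;5.07\;}\text{AFTI }(0,-1),
\end{equation}
where the numbers are the critical values of $W^2/\mu\Delta$. The staggered Floquet topological insulator (SFTI) has edge states of opposite chirality in its two gaps. It was identified in the clean phase diagram of Ref.~\cite{Zheng2023}. Here it is created by disorder, even at $\Lambda=0$, and it is already present at $x=2$. The table also shows that $W_c$ is lower at $x=1$ than at $x\to\infty$, while $W_c^2/\mu\Delta$ diverges as $x\to0$. The AFTI is thus favored most at a finite correlation length, of order $1/k_c$.

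\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$x$ & $r_1$ & $r_2$ & $K$ & $c$ at $g_H=1/2$ & $W_c^2/\mu\Delta$ & $g_H$ at $c=1/2$\\
\hline
1 & 0.446 & 0.107 & 3.259 & 0.207 & 4.56 & 1.37\\
2 & 0.698 & 0.302 & 2.551 & 0.131 & 4.63 & 1.71\\
4 & 0.864 & 0.568 & 1.346 & 0.082 & 5.01 & 1.57\\
\hline
\end{tabular}
\caption{Values of the closed expressions \eqref{main} and \eqref{bessel} for $p=3$. Here $W_c$ marks the entry into the AFTI, and $g_H>3/2$ signals the SFTI.}\label{tab}
\end{table}

{\it Analysis and discussion} --- The lowest-order Born approximation uses the gapped clean Green's function. Its self-energy is Hermitian and can only shift parameters. The self-consistent solution instead acquires an imaginary part at $\gamma(1+r_1)=\Delta$, by the pair-breaking mechanism known from excitonic insulators \cite{Zittartz1967}. The averaged Green's function is never singular, so no mass changes sign. The filling of the gap is not the transition either, since $g_H=1$ there. The index changes later, in a diffusive regime. The exponent $4/3$ follows from balancing $\gamma\propto W^2$ against $\Delta\propto\delta^{3/2}$.

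The coefficient requires all the diagrams. For short-range disorder, the approximation of Ref.~\cite{Moreno2023} applied to Eq.~\eqref{heff} gives $g_H=1-s^3$ and $\gamma_c=1.64\Delta$. Adding the ladders gives $2.32\Delta$, and the crossed diagrams, which are the term $\Xi$, give Eq.~\eqref{gc}. Without $\Xi$, the maximum of $g_H$ for $x\gg1$ would be $4/3$, and the SFTI in Eq.~\eqref{seq} would be missed.

The result also applies to static systems. For $p=1$, Eq.~\eqref{heff} is one block of a deeply inverted quantum well \cite{BHZ2006}. Short-range scalar disorder then gives $g_H=1-4s^5/(3-s^2)^2$ and $\gamma_c=2.317\Delta$, and Eq.~\eqref{smooth} is monotonic. The additional phase of the Floquet model is therefore due to the cubic growth of its two-photon coupling.

Near the transitions the localization length is exponentially large in $g_{xx}^2$. Samples smaller than this length but larger than $\ell$ should show the smooth function \eqref{main} in their mean Hall conductance, rather than sharp steps. At the point $P_2$ of Ref.~\cite{Zheng2023}, where $\delta=0.01$, Eq.~\eqref{Wc} gives $W_c\approx0.057\omega$ for $\sigma=0$. Since $k_c\ell\approx4.7$ there, corrections to this value may be appreciable.

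{\it Conclusion} --- We have obtained the weak-disorder phase boundaries at a ring-shaped Floquet gap. The AFTI expands as $W^{4/3}$, correlation helps only up to $k_c\sigma\sim1$, and smoother disorder inserts a phase with Chern number $2$. Equation~\eqref{main} is asymptotically exact within the impurity diagram technique, and the phase boundaries rely in addition on two-parameter scaling. We do not claim mathematical rigor beyond these methods, and we have made no numerical simulations. A direct test would be the predicted rise of $g_H$ above its clean value.

\bigskip
{\bf\Large Supplementary materials}
\medskip

Section I derives the two-level model. Section II identifies the diagrams that contribute. Sections III and IV evaluate the noncrossing and the crossed ones. Section V treats limiting cases and gives two checks.

\section{I. Low-energy effective theory}

Choose axes such that ${\bf k}\cdot{\bm a}_\lambda=ka\cos(\phi-2\pi\lambda/3)$. Up to terms of order $k^3$, the blocks $\mathcal H_{mm}=m\omega+h_0$ and $\mathcal H_{m,m-1}=h_1$ are given by
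\begin{equation}
h_0=-3A\Big(1-\frac{k^2a^2}{4}\Big)\sigma_x+\Lambda\sigma_z,\qquad
h_1=-\frac{3B}{4}kae^{i\phi}\sigma_y+\frac{3B}{16}k^2a^2e^{-2i\phi}\sigma_x .
\end{equation}
Let $|\pm\rangle$ be the eigenvectors of $h_0$. Near resonance their energies are $\pm(\omega+\mu-9A^2k^2a^2/4\omega)$. In this basis $\sigma_y$ is off-diagonal and $\langle\pm|\sigma_x|\pm\rangle=\mp3A/\omega$. The resonant states are $|{\uparrow}\rangle=|m=1,-\rangle$ and $|{\downarrow}\rangle=|m=-1,+\rangle$.

The $\sigma_y$ term couples $|{\uparrow}\rangle$ to $|0,+\rangle$ and $|2,+\rangle$, whose energies are $\omega$ and $3\omega$. This shifts its energy by $-(3Bka/4)^2(1/\omega+1/3\omega)=-3B^2k^2a^2/4\omega$. The shift of $|{\downarrow}\rangle$ is opposite. The two paths through the sector $m=0$ give
\begin{equation}
h_{\uparrow\downarrow}=-\frac{\langle-|h_1|+\rangle}{\omega}\big(\langle+|h_1|+\rangle-\langle-|h_1|-\rangle\big)
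=\frac{27AB^2}{32\omega^2}(ka)^3e^{-i\phi},
\end{equation}
up to a constant phase. This yields Eqs.~\eqref{heff} and \eqref{par}.

Let $V_e$ and $V_o$ be half the sum and half the difference of the potentials on the two sublattices. The projected disorder is $V_e-(\Lambda/\omega)V_o\tau_z$. Its second term is absent for $\Lambda=0$ or $\sigma\gg a$. Since the area per site is $3\sqrt3a^2/4$, the correlator of $V_e$ has $S(0)=(3\sqrt3a^2/4)N_\sigma W^2$. For $\sigma\gg a$ it is $S(q)=2\pi\sigma^2W^2e^{-\sigma^2q^2/2}$, which gives Eq.~\eqref{bessel}.

The omitted terms need care, because $g_{xx}\sim1/k_ca$ is large and we need $g_{xy}$ to order one. They are of three types.

(i) The disorder vertex and the velocity receive relative corrections of order $(k_ca)^2$. Indeed, $V$ conserves $m$, so any process within the resonant pair needs an even number of factors $h_1=O(ka)$. The isotropic corrections to $\beta$ and $\Delta(k)$ are of the same order. All these change the conductivities by $O(k_ca)$.

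(ii) Relative corrections to $\beta$ and $\Delta(k)$ of order $k_ca$ have threefold angular dependence. They drop out of the angular integrals at first order, and their second order is of type (i). Their effect on the rapid phases of crossed diagrams is treated in Sec.~II.

(iii) Virtual scattering to remote states adds a Hermitian self-energy. It is traceless, because the operation $\sigma_y(\cdot)^*\sigma_y$ at fixed ${\bf k}$, combined with $m\to-m$ and $V({\bf r})\to-V(-{\bf r})$, reverses $\mathcal H$, exchanges the two levels, and preserves the ensemble. Its $\tau_z$ part shifts $\mu$ by $O(\gamma|\ln k_ca|)\ll\mu$. Its off-diagonal part vanishes at $k=0$, by the symmetry under a threefold rotation combined with a time shift, and so changes $\Delta$ by a relative amount $O(k_ca)$. The form of Eq.~\eqref{heff} is preserved, with asymptotically unchanged parameters.

States away from the ring have $|\epsilon|\gg\gamma$ and keep their clean Berry flux. In the clean FTI the total is $\mathcal W_0=0$, of which the ring carries $+1$ in the sign convention of Ref.~\cite{Zheng2023}. Hence $g_{xy}=-1+g_H$, where $g_H$ is the contribution of the ring.

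\section{II. Diagrams that contribute to the Hall conductivity}

We use the rotating Pauli matrices $\tau_1=\tau_x\cos\phi+\tau_y\sin\phi$, $\tau_2=\partial_\phi\tau_1$, and $\tau_3=\tau_z$. The velocities $v_\pm=v_x\pm iv_y$ are
\begin{equation}\label{vel}
v_\pm=e^{\pm i\phi}\xi'\tau_3+v_\pm^{\rm an},\qquad
v_\pm^{\rm an}=e^{\pm i\phi}\big(\Delta'\tau_1\pm i\Delta\tau_2/k\big).
\end{equation}
The anomalous part is smaller by a factor of order $1/k_c\ell$. With $\mathcal G(\eta)=(i\eta-h-V)^{-1}$ and area $L^2$, the Kubo formula splits into Fermi-surface and Fermi-sea terms \cite{Streda1982},
\begin{equation}\label{kubo}
g_H=\Pi(0^+,0^-)+\int_{\eta\ne0}d\eta\,\partial_{\eta'}\Pi(\eta',\eta)\big|_{\eta'=\eta},\qquad
\Pi(\eta',\eta)=\frac{{\rm Im}\,\langle{\rm Tr}[v_-\mathcal G(\eta')v_+\mathcal G(\eta)]\rangle}{2L^2}.
\end{equation}

{\it Green's function.} The self-consistent Born approximation gives
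\begin{equation}\label{G}
G=-\frac{i\tilde\eta+\tilde\Delta\tau_1+\xi\tau_3}{D},\qquad D=\xi^2+E^2,\qquad
(\tilde\eta,\tilde\Delta)=E(\sin\vartheta,\cos\vartheta),
\end{equation}
with the real $\tau_3$ self-energy absorbed in $\xi$. Integration over $\xi$ yields $\tilde\eta=\eta+\gamma\sin\vartheta$ and $\tilde\Delta=\Delta-\gamma r_1\cos\vartheta$ on the ring, that is,
\begin{equation}
\eta=\tan\vartheta\,[\Delta-\gamma(1+r_1)\cos\vartheta].
\end{equation}
We follow the solution from $\vartheta=\pi/2$ at $\eta=\infty$. As $\eta\to0^+$ it reaches $\vartheta=0$ if $\gamma(1+r_1)<\Delta$. Otherwise it reaches $\cos\vartheta=c$, with $E=\gamma$. We write $G^{R,A}$ for $G$ at $\eta=0^\pm$.

Let $r_m(k)$ be the harmonics of $\pi\nu S(|{\bf k}-{\bf k}'|)/\gamma$ with $k'=k_c$, so that $r_m(k_c)=r_m$. Near the ring, $G^R$ has
\begin{equation}\label{offring}
\tilde\eta(k)=\gamma s\,r_0(k),\qquad\tilde\Delta(k)=\Delta(k)-\gamma c\,r_1(k).
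\end{equation}
The structure \eqref{G}, with three real functions of $k$, holds to all orders. This follows from rotation invariance and the ensemble symmetries $G(k_x,k_y)^T=G(k_x,-k_y)$ and $\tau_yG^*\tau_y=-G$.

{\it Selection rule.} The map $X(k_x,k_y)\to\tau_zX(k_x,-k_y)^*\tau_z$ conjugates the value of any diagram. It fixes $e^{\pm i\phi}$, $\tau_2$, and $\tau_3$, and reverses $i$ and $\tau_1$. It therefore reverses $v_\pm^{\rm an}$ and the part $i\tilde\eta+\tilde\Delta\tau_1$ of $G$. Every diagram for Gaussian disorder contains an even number of Green's functions. Consequently, a term contributes to $\Pi$ only if the total number of numerators $\xi\tau_3$ and anomalous velocities in it is odd. We call such terms odd. An anomalous velocity costs a factor $1/k_c\ell$, and so does the integral of an odd function of $\xi$ against smooth factors. Thus $g_H$ has no term of order $k_c\ell$.

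{\it Power counting.} Consider a set of $n\ge2$ impurity lines connected by crossings. Their ends cut the fermion loop into $2n$ arcs, which we dress with all noncrossing lines. Each arc joins two different impurity lines. Each line has range $\lesssim1/k_c$ and can be regarded as a point.

An arc of length $R$ has size $\nu(k_cR)^{-1/2}$ for $1/k_c\lesssim R\lesssim\ell$ and decays exponentially beyond $\ell$. Each current vertex multiplies it by at most $O(\ell)$. Since $S\nu^2\sim k_c/\ell$, the region where all separations are of order $\ell$ contributes at most
\begin{equation}
\ell^2\,(k_c/\ell)^n\,(k_c\ell)^{-n}\,\ell^{2(n-1)}=O(1).
\end{equation}
Now suppose that $b\ge2$ lines lie within $1/k_c$ of one another and that $j$ arcs leave this cluster. It has $2b-j/2$ internal arcs, and the estimate is multiplied by $(k_c\ell)^{2-b-j/4}$. This factor is small unless $b=2$ and $j=0$. A second set of crossing lines costs a further factor $1/k_c\ell$. Only two regions remain: long distances for any $n$, and short distances for $n=2$.

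At long distances, an arc $F(\xi,\hat{\bf k})$ becomes
\begin{equation}
F({\bf R})\simeq\frac{\nu}{\sqrt{2\pi k_cR}}\sum_\pm e^{\pm i(k_cR-\pi/4)}\int d\xi\,e^{\pm i\xi R/v}F(\xi,\pm\hat{\bf R}).
\end{equation}
Order one is attained only by terms whose rapid phases cancel identically. In these terms we may drop $v^{\rm an}_\pm$ and evaluate all smooth factors at $k_c$. Now invert all positions while keeping the momentum direction of each arc. The rapid phases still cancel, the factors $S$ are unchanged, and every $\xi$ in the arcs is replaced by $-\xi$. Odd terms change sign and therefore sum to zero. A threefold warping of the ring adds phases that are reversed by this inversion. A subsequent rotation by $\pi$ restores them, so the cancellation persists.

At short distances with $n=2$, the two vertices may lie on the same arc. This is a smooth self-energy correction of relative size $1/k_c\ell$. It preserves the structure \eqref{G} and so changes $g_H$ only by $O(1/k_c\ell)$. Vertices on opposite or adjacent arcs give the X and $\Psi$ diagrams of Ref.~\cite{Ado2015}.

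The X and $\Psi$ diagrams are negligible in the Fermi-sea term. At $\eta'=\eta$, the Ward identity turns an arc with one vertex into $\partial_{\bf k}G$, which is $-i{\bf R}G({\bf R})$ in real space and lacks the factor $\ell$ at short distances. The single derivative $\partial_{\eta'}$ can restore this factor on only one of the two arcs.

Hence $g_H$ is the sum of the noncrossing diagrams and the short-distance X and $\Psi$ diagrams of the Fermi-surface term.

\section{III. Noncrossing diagrams}

{\it Fermi-sea term.} Differentiating a ladder with respect to $\eta'$ leaves dressed vertices on both sides of the differentiated line. By the Ward identity they equal $-\partial_{\bf k}G^{-1}$. We obtain the winding integral of $G$ \cite{Ishikawa1986}, taken over the two half-lines of $\eta$:
\begin{equation}\label{sea}
g_{\rm sea}=\frac1\pi\int d\eta\,d\xi\,\frac{\tilde\Delta(\tilde\Delta\partial_\eta\tilde\eta-\tilde\eta\partial_\eta\tilde\Delta)}{D^2}
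=\frac12\int_{\eta\neq0}d\eta\,\cos\vartheta\,\partial_\eta\vartheta=1-s .
\end{equation}

{\it Dressed vertices.} Define $Q=is+c\tau_1$ and $U_\pm=s\tau_3\mp c\tau_2$. For $X=\sum_jX_j\tau_j$ we have, to leading order,
\begin{equation}
\frac\gamma\pi\int d\xi\,G^RXG^A=\frac{\tau_3X\tau_3+QXQ^\dagger}{2}=(sX_3+cX_2)U_+ .
\end{equation}
Exchanging $R$ and $A$ gives $(sX_3-cX_2)U_-$. Let $\tilde v_\pm$ be the ladder-dressed vertices, and put $\mathcal J_+=G^R\tilde v_+G^A$ and $\mathcal J_-=G^A\tilde v_-G^R$. When integrated against smooth functions, these act as
\begin{equation}\label{J}
\mathcal J_\pm=\frac{\pi v\kappa}{\gamma}\,\delta(\xi)\,e^{\pm i\phi}U_\pm ,
\end{equation}
with an amplitude $\kappa$ to be determined.

Put $r_\pm=(r_0\pm r_2)/2$. Angular convolution with $r$ multiplies $e^{\pm i\phi}\tau_3$ by $r_1$ and maps $e^{\pm i\phi}\tau_2$ to $e^{\pm i\phi}(r_+\tau_2\mp ir_-\tau_1)$. The ladder equation thus gives
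\begin{gather}
\tilde v_\pm=ve^{\pm i\phi}(iy_1\tau_1\mp y_2\tau_2+y_3\tau_3),\\
y_1=c\kappa r_-(k),\qquad y_2=c\kappa r_+(k),\qquad y_3=k/k_c+s\kappa r_1(k).
\end{gather}
Self-consistency requires $\kappa=sy_3-cy_2$ at $k_c$, which is the value in Eq.~\eqref{sc}. Closing $\mathcal J_+$ with the leading bare vertex gives $g_{xx}=\pi\nu v^2s\kappa/\gamma=k_c\ell\,s\kappa$, where we used $2\pi\nu v=k_c$.

{\it Fermi-surface term.} Each odd element of the ladder costs $1/k_c\ell$, so exactly one is present. If it is an anomalous velocity, Eqs.~\eqref{vel} and \eqref{J} give
\begin{equation}\label{an}
g_{\rm an}=\frac12{\rm Im}\int\frac{d^2k}{(2\pi)^2}{\rm tr}\big[v_-^{\rm an}\mathcal J_++\mathcal J_-v_+^{\rm an}\big]
=\frac{c\kappa\Delta}{\gamma}=(1+r_1)c^2\kappa .
\end{equation}
Otherwise it is a numerator $\xi\tau_3$ in one section of the ladder, with dressed vertices on both sides. The trace is
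\begin{equation}
{\rm Im\,tr}[\tilde v_-G^R\tilde v_+G^A]=8v^2\xi\,y_1(\tilde\eta y_2+\tilde\Delta y_3)/D^2 .
\end{equation}
For slowly varying $F$ and $E$, expansion to first order gives $\int d\xi\,\xi F/(\xi^2+E^2)^2=(\pi/2)\partial_\xi(F/E)$ at $\xi=0$. This contribution is therefore
\begin{equation}\label{rad0}
g_{\rm rad}=k\partial_k\big[y_1(y_2\sin\vartheta+y_3\cos\vartheta)\big]_{k=k_c}.
\end{equation}

Let a dot denote $k\partial_k$ at $k_c$. Since $S$ depends only on $k^2+k_c^2-2kk_c\cos\alpha$, we have $\dot S=\tan(\alpha/2)\partial_\alpha S$. Integration by parts gives $\dot r_m+\dot r_{m+1}=mr_m-(m+1)r_{m+1}$, and hence
\begin{equation}
\dot r_0+\dot r_1=-r_1,\qquad \dot r_-=r_2-r_1,\qquad \dot r_++\dot r_1=-r_2 .
\end{equation}
Together with Eq.~\eqref{offring}, these relations yield
\begin{gather}
\dot\vartheta=-sc\,[r_1+p(1+r_1)],\qquad \dot y_1=c\kappa(r_2-r_1),\qquad cy_2-sy_3=-\kappa,\\
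sy_2+cy_3=c\,[1+s\kappa(r_++r_1)],\qquad s\dot y_2+c\dot y_3=c\,(1-s\kappa r_2).
\end{gather}
We insert them in Eq.~\eqref{rad0} and use $r_+-r_-=r_2$ to find
\begin{equation}\label{rad}
g_{\rm rad}=(r_+-r_1)c^2\kappa+sc^2\kappa^2\big[r_2^2-r_1^2+p\,r_-(1+r_1)\big].
\end{equation}

\section{IV. Crossed diagrams}

We reduce the X and $\Psi$ diagrams to angular integrals, as was done for Dirac fermions in Ref.~\cite{Ado2017}. The cyclic order of the arcs is $(\mathcal J_-,G^R,\mathcal J_+,G^A)$ for X. For the two $\Psi$ diagrams it is $(\mathcal J_-,G^R,G^R,\mathcal J_+)$ and $(\mathcal J_-,\mathcal J_+,G^A,G^A)$. At distances much shorter than $\ell$, we can use Eq.~\eqref{J} and
\begin{equation}
G^R=-\pi\delta(\xi)Q-\tau_3\,{\rm P}\frac1\xi,\qquad G^A=(G^R)^\dagger .
\end{equation}
By the selection rule, exactly one Green's function supplies its principal-value part. We rotate it to the fourth position of the trace.

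The first three momenta then lie on the ring, at angles $\phi_1$, $\phi_2=\phi_1+\alpha$, and $\phi_3=\phi_2+\alpha'$. The two impurity lines give $(\gamma/\pi\nu)^2r(\alpha)r(\alpha')$. The fourth momentum is ${\bf k}_1-{\bf k}_2+{\bf k}_3$, with
\begin{equation}
\xi_4=-4k_cv\sin\frac\alpha2\sin\frac{\alpha'}2\cos\frac{\alpha+\alpha'}2 .
\end{equation}
There are six terms. With the $j$th factor evaluated at $\phi_j$, three of the traces are
\begin{gather}
{\rm tr}[U_-QU_+\tau_3]={\rm tr}[U_+U_-Q\tau_3]={\rm tr}[QU_+U_-\tau_3]=2sc^2N,\\
N=\sin\alpha+\sin\alpha'+\sin(\alpha+\alpha').\label{N}
\end{gather}
In each trace, the term $\sin(\phi_j-\phi_i)$ comes from taking the $\tau_{1,2}$ parts of the factors $i$ and $j$. The vertex phases $e^{\pm i\phi}$ have imaginary parts $\sin(\alpha+\alpha')$, $-\sin\alpha$, and $-\sin\alpha'$, respectively.

The other three terms follow from $Q\to Q^\dagger$ and $\mathcal J_+\leftrightarrow\mathcal J_-$. This reverses both the trace and the imaginary part of the phase, so they double the result. We also have
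\begin{equation}
\frac{\sin(\alpha+\alpha')-\sin\alpha-\sin\alpha'}{\xi_4}=\frac{1}{k_cv}\tan\frac{\alpha+\alpha'}{2}.
\end{equation}
The overall coefficient is $\frac12\pi\nu(v\kappa)^2\cdot4sc^2/k_cv=sc^2\kappa^2$. Therefore
\begin{equation}\label{cross}
g_\times=sc^2\kappa^2\,\Xi,\qquad
\Xi={\rm P}\!\oint\frac{d\alpha\,d\alpha'}{(2\pi)^2}\,r(\alpha)r(\alpha')\,N\tan\frac{\alpha+\alpha'}2 .
\end{equation}

Since $\sin z\tan(z/2)=1-\cos z$, the last term of $N$ contributes $1-r_1^2$ to $\Xi$. For the other two we use ${\rm P}\tan(z/2)=2\sum_{m\ge1}(-1)^{m+1}\sin mz$. Each of them contributes
\begin{equation}
\sum_{m\ge1}(-1)^{m+1}r_m(r_{m-1}-r_{m+1})=r_1+2\sum_{m\ge1}(-1)^mr_mr_{m+1}.
\end{equation}
This gives the series in Eq.~\eqref{K}. The sum of Eqs.~\eqref{sea}, \eqref{an}, \eqref{rad}, and \eqref{cross} is Eq.~\eqref{main}.

\section{V. Limiting cases and checks}

{\it Smooth disorder.} We take $x\to\infty$ after $\Delta/\mu\to0$, keeping $u=4xc^2$ fixed. The function $r(\alpha)$ is then a narrow Gaussian of variance $1/x$. Hence $r_m\simeq1-m^2/2x$, and Eq.~\eqref{cross} gives $\Xi\simeq\langle(\alpha+\alpha')^2\rangle=2/x$. It follows that $K\simeq(2p-1)/x$ and $\kappa\simeq2x/(1+u)$, so
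\begin{equation}
g_H=\frac{u}{1+u}+\frac{(2p-1)u}{(1+u)^2}.
\end{equation}
With $xe^{-x}(I_0+I_1)\simeq\sqrt{2x/\pi}$ in Eq.~\eqref{bessel}, this is Eq.~\eqref{smooth}.

{\it Short-range disorder with $\Lambda\ne0$.} The fields $V_e$ and $V_o$ are uncorrelated at $q=0$, with strengths $S_e$ and $S_o$. An impurity line has weight $S=S_e+(\Lambda/\omega)^2S_o$ if it encloses an even number of matrices $\tau_{1,2}$. Otherwise it has weight $\zeta S=S_e-(\Lambda/\omega)^2S_o$. For $\sigma=0$, $S_o=S_e$ and $\zeta=(\omega^2-\Lambda^2)/(\omega^2+\Lambda^2)$.

Section III now holds with $\gamma=\pi\nu S$, $r_1=0$, and constant $r_\pm=\zeta/2$. This gives $\kappa=2s/(2+\zeta c^2)$ and $g_{\rm an}=c^2\kappa$, and Eq.~\eqref{rad0} gives $g_{\rm rad}=\zeta c^2\kappa(1+ps\kappa)/2$. The three terms of Eq.~\eqref{N} acquire the factors $\zeta$, $\zeta$, and $\zeta^2$, so $\Xi=\zeta^2$. For $p=3$ the total is
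\begin{equation}
g_H=1-\frac{4s^3[1-\zeta(1+\zeta)c^2]}{(2+\zeta c^2)^2},\qquad c=\frac\Delta\gamma .
\end{equation}
For $0\le\zeta\le1$ this stays below $3/2$, and it increases with $c$ wherever it is below $1$. There is again a single transition, at a fixed value of $\gamma/\Delta$. The law $\mu_c\propto W^{4/3}$ thus holds along the whole upper boundary of the AFTI.

{\it Forward scattering.} If $r_m\to1$ at fixed $c$, the disorder no longer connects different parts of the ring, and one expects the ring to keep its Berry flux. Indeed $K\to0$ and $\kappa\to s/2c^2$, so the Fermi-surface term cancels the loss in the Fermi-sea term and $g_H=1$ for every $c$.

{\it Real-space check.} For short-range scalar disorder the crossed diagrams can be evaluated a second way. Let $J_m$ and $Y_m$ be Bessel functions of $z=k_cR$, and let $\phi$ and $\tau_{1,2}$ refer to the direction of ${\bf R}$. Then
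\begin{gather}
G^{R,A}({\bf R})=-\pi\nu\,[\pm isJ_0+icJ_1\tau_1-Y_0\tau_3],\\
\mathcal J_\pm({\bf R})=\frac{\pi\nu v\kappa}{\gamma}e^{\pm i\phi}\Big[\frac{icJ_1}{z}\tau_1\mp cJ_1'\tau_2+isJ_1\tau_3\Big].
\end{gather}
The X diagram and the two $\Psi$ diagrams contribute in the ratio $-1:1:1$. Their sum is
\begin{equation}
\Xi=2\pi\int_0^\infty dz\,J_1Y_0(J_1^2+J_0J_1')
=2\pi\int_0^\infty dz\,J_1^3Y_0+\pi\int_0^\infty dz\,J_1^2(J_1Y_0+J_0Y_1).
\end{equation}
The last integral is the imaginary part of $\int_0^\infty dz\,J_1^2H_0^{(1)}H_1^{(1)}$, which rotation to the imaginary axis shows to be real. It therefore vanishes. The Wronskian $J_1Y_0-J_0Y_1=2/\pi z$ then gives $\int_0^\infty dz\,J_1^3Y_0=\pi^{-1}\int_0^\infty dz\,J_1^2/z=1/2\pi$. Thus $\Xi=1$, in agreement with Eq.~\eqref{K}.

\end{document}
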